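\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\title[KV vanishing fails for smooth log Fano varieties]
{Kawamata-Viehweg vanishing fails for smooth log Fano varieties of dimension $\sqrt{2p}+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

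\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For every prime $p\geq 7$ we construct a smooth variety of Fano type in characteristic $p$, of dimension less than $\sqrt{2p}+\frac72$, which carries a very ample line bundle with non-zero first cohomology. The examples are projective bundles over a threefold. We also prove a canonical bundle formula for $\PP^r$-bundles with the optimal error term, of size $r(r+1)/2p$, and deduce that their rank cannot be lowered.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a complex variety of Fano type, the Kawamata-Viehweg vanishing theorem implies that nef line bundles have no higher cohomology. In characteristic $p>0$ this is false, but it is expected to be true when $p$ is large compared with the dimension (see the introduction of \cite{Ber21} and the questions at the end of \cite{Tot19}). It is then natural to ask how large $p$ has to be.

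For surfaces the answer is known. Vanishing was proved for $p\gg0$ in \cite{CTW17} and for $p>5$ in \cite{ABL22}, and it fails in characteristic two, three and five by \cite{CT19}, \cite{Ber21} and \cite{ABL22} respectively. For threefolds of Fano type, vanishing in large characteristic is established in the recent preprint \cite{Jia26}.

In higher dimension, the evidence coming from \emph{smooth} varieties points to a linear bound. Totaro's smooth Fano varieties violating Kodaira vanishing have dimension $2p-1$ for $p\geq3$ (see \cite{Tot19}, and \cite{HL93} and \cite{WW26} for examples in characteristic two). As far as the author knows, in all the smooth examples available for large $p$ the dimension is at least linear in $p$. In the positive direction, $H^1(X,\MO_X(-A))$ vanishes for an ample Cartier divisor $A$ on a klt Fano variety of dimension at least two as soon as $p$ exceeds a linear function of $\dim X$ (see \cite{PW22}). Pathologies in dimension about $\sqrt{2p}$ are known from wild quotients: Yasuda showed that the quotient of $\A^n$ by an indecomposable linear action of $\Z/p$ is klt and not Cohen-Macaulay if $n(n-1)/2\geq p\geq n\geq4$ (see \cite{Yas19} and \cite[Section 4]{Tot19}).

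In this article we show that no singularities are needed for this. Already for smooth varieties of Fano type, the bound on $p$ must be at least quadratic in the dimension. We write
\[
n_p:=\min\left\{n\geq1 \;\middle|\; \tfrac{n(n+1)}2\geq p-2\right\}.
\]

\begin{thm}[See Theorem \ref{t-failure} and Corollary \ref{c-lift}]\label{thm1}
Let $k$ be an algebraically closed field of characteristic $p\geq7$. Then there exist a smooth projective $k$-variety $X$ and an effective $\Q$-divisor $\Delta$ such that
\begin{enumerate}
\item $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample;
\item $\dim X=n_p+3<\sqrt{2p}+\frac72$ and $\rho(X)=3$;
\item $H^1(X,\MO_X(L))\neq0$ for a very ample divisor $L$;
\item $X$ is a geometric fibre of a smooth projective scheme over $\Z$, whose complex fibre is not of Fano type.
\end{enumerate}
\end{thm}

For instance, $X$ is a sixfold for $p=7$, an eightfold for $p=17$, and it has dimension $17$ for $p=101$. We always have $\dim X<p$, so by (4) these varieties satisfy the hypotheses of the vanishing theorem of Deligne and Illusie \cite{DI87}. Thus their method does not extend to arbitrary klt boundaries on liftable varieties of Fano type.

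The variety $X$ is a projective bundle over the threefold
\[
Z_p:=\{x_0y_0^p+x_1y_1^p+x_2y_2^p=0\}\subset\PP^2_x\times\PP^2_y,
\]
one of the varieties of unseparated flags of \cite{HL93}. This threefold has ample line bundles with higher cohomology, but $-K_{Z_p}$ is not even pseudo-effective for $p\geq5$. Over $\mathbb C$, such a variety could not be the base of a bundle of Fano type (see \cite[Lemma 2.8]{PS09}), because of the canonical bundle formula. That formula is known to fail in positive characteristic, already for $\PP^1$-bundles: one puts in the boundary, with coefficient $2/p$, a purely inseparable multisection as in Raynaud's construction (see \cite{Ray78}, \cite{Xie10}, \cite{Tan20} and \cite[Example 3.5]{Wit21}). However, the resulting error is of size $1/p$, which is far too small for our purposes.

Our main observation is that the error grows \emph{quadratically} with the relative dimension if a bundle of rank two is replaced by its symmetric powers. We determine its exact size. In the statement, $L_{\max}$ is the maximal slope with respect to the polarisation $\Theta$, stabilised under Frobenius (see Subsection \ref{ss-slopes}).

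\begin{thm}[See Theorem \ref{t-cbf} and Corollary \ref{c-sharp}]\label{thm2}
Let $Z$ be a smooth projective variety of dimension $d$ over an algebraically closed field of characteristic $p>0$, and let $\Theta$ be an ample divisor on $Z$. Let $f\colon X=\PP(\MV)\to Z$ be the projective bundle of a vector bundle of rank $r+1$. If $(X,\Delta)$ is a log canonical pair with $K_X+\Delta\sim_\Q f^*D$, then
\[
(D-K_Z)\cdot\Theta^{d-1}\;\geq\;-\frac{r(r+1)}{2p}\,\max\{0,L_{\max}(\Omega^1_Z)\}.
\]
Whenever $1\leq r(r+1)/2<p-1$, there is a klt example in which the two sides are equal and negative.
\end{thm}

The same inequality shows that the dimension in Theorem \ref{thm1} is the best one can obtain from a projective bundle over $Z_p$.

\begin{thm}[See Corollary \ref{c-minimal}]\label{thm3}
Let $p\geq5$. The smallest $r$ for which $\PP(\MV)$ is of Fano type for some vector bundle $\MV$ of rank $r+1$ on $Z_p$ is $n_p$.
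\end{thm}

\begin{remark}
Two questions are not settled here. We do not prove that Kawamata-Viehweg vanishing holds for varieties of Fano type of a given dimension in large characteristic: we only bound from below the primes for which it can hold. Moreover, $-K_X$ is not nef in our examples, and we do not know whether there are smooth counterexamples of dimension less than $p$ with $-K_X$ ample.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item Unless stated otherwise, we work over an algebraically closed field $k$ of characteristic $p>0$. The absolute Frobenius morphism is denoted by $F$.
\item For a vector bundle $\MV$ we set $\PP(\MV):=\Proj\Sym\MV$. We write line bundles additively when we regard them as divisor classes, and we omit pull-backs when no confusion can arise.
\item Let $X$ be a smooth variety and let $\Delta$ be a $\Q$-divisor, not necessarily effective. For a divisorial valuation $w$ with centre on $X$, we denote by $A_X(w)$ its log discrepancy, and we set $A_{X,\Delta}(w):=A_X(w)-w(\Delta)$. If $\Delta\geq0$, the pair $(X,\Delta)$ is \emph{klt} (resp. \emph{log canonical}) if $A_{X,\Delta}(w)>0$ (resp. $\geq0$) for all such $w$. We never use resolution of singularities.
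\item A projective variety $X$ is \emph{of Fano type}, or \emph{log Fano}, if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. In this case $L-(K_X+\Delta)$ is ample for every nef Cartier divisor $L$, so Kawamata-Viehweg vanishing would give $H^i(X,\MO_X(L))=0$ for $i>0$.
\end{enumerate}

\subsection{Log discrepancies}
We only need two standard facts.

\begin{lem}\label{l-discrep}
Let $Y$ be a smooth variety.
\begin{enumerate}
\item Let $g_1,\dots,g_l$ be regular functions on $Y$ whose differentials are linearly independent at every point. Then $A_Y(w)>0$ and $A_Y(w)\geq\sum_i w(g_i)$ for every divisorial valuation $w$ with centre on $Y$.
\item Let $q\colon Y'\to Y$ be a finite Galois cover of degree prime to $p$, with $Y'$ smooth. Suppose that $K_{Y'}+\Delta'=q^*(K_Y+\Delta)$ with $\Delta\geq0$. If $A_{Y',\Delta'}(w')>0$ for all $w'$, then $(Y,\Delta)$ is klt.
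\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) holds because $Y$ is smooth and $\{g_1\cdots g_l=0\}$ has simple normal crossings. In (2), a divisor over $Y$ is dominated by a divisor over $Y'$, and the ramification is tame. By the Hurwitz formula, the two log discrepancies differ by multiplication by the ramification index (cf. \cite[Corollary 2.43]{Kol13}).
\end{proof}

\subsection{Slopes and Frobenius descent}\label{ss-slopes}
Let $Z$ be a smooth variety and let $\MV$ be a vector bundle on $Z$. The bundle $F^*\MV$ has a canonical connection, for which the sections pulled back from $\MV$ are horizontal. For a subsheaf $\MW\subset F^*\MV$ this connection induces an $\MO_Z$-linear map
\[
\MW\to(F^*\MV/\MW)\otimes\Omega^1_Z,
\]
the \emph{second fundamental form}. By Cartier descent (see \cite[Theorem 5.1]{Kat70}), it is zero if and only if $\MW$ is the pull-back of a subsheaf of $\MV$.

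Suppose now that $Z$ is projective of dimension $d\geq 1$ and fix an ample $\Q$-divisor $\Theta$. The slope of a torsion-free sheaf is $\mu(\MF):=c_1(\MF)\cdot\Theta^{d-1}/\rk\MF$. It does not change if we modify $\MF$ in codimension two, so we also use it for bundles defined outside a closed subset of codimension two. We say that $\MF$ is \emph{strongly semistable} if $F^{e*}\MF$ is semistable for all $e\geq0$. Following \cite{Lan04}, we set
\[
L_{\max}(\MF):=\lim_{e\to\infty}\frac{\mu_{\max}(F^{e*}\MF)}{p^e},\qquad
L_{\min}(\MF):=\lim_{e\to\infty}\frac{\mu_{\min}(F^{e*}\MF)}{p^e}.
\]
There is no non-zero map $\MF\to\MG$ if $L_{\min}(\MF)>L_{\max}(\MG)$.

\begin{thm}\label{t-langer}
With the notation above, the following hold.
\begin{enumerate}
\item \textup{(\cite[Theorem 2.7]{Lan04})} For every torsion-free sheaf $\MF$ there is $e\geq0$ such that the quotients of the Harder-Narasimhan filtration of $F^{e*}\MF$ are strongly semistable.
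\item \textup{(\cite{RR84}, \cite[Theorem 6.1]{Lan04})} Modulo torsion, a tensor product of strongly semistable sheaves is strongly semistable.
\end{enumerate}
\end{thm}

It follows that $L_{\max}(\MF\otimes\Omega^1_Z)\leq L_{\max}(\MF)+L_{\max}(\Omega^1_Z)$. It also follows that a symmetric power of a strongly semistable bundle is strongly semistable, since it is a quotient of a tensor power with the same slope.

The next lemma is a form of the classical argument which bounds the instability of Frobenius pull-backs (cf. \cite{SB98}, \cite{Sun99} and \cite[Section 2]{Lan04}).

\begin{lem}\label{l-descent}
Set $\Lambda:=\max\{0,L_{\max}(\Omega^1_Z)\}$. Let $0\neq\MW\subsetneq F^{e*}\MV$ be a saturated subsheaf such that
\[
L_{\min}(\MW)-L_{\max}(F^{e*}\MV/\MW)>p^{e-1}\Lambda.
\]
Then $\MW=F^{e*}\MV'$ for a saturated subsheaf $\MV'\subset\MV$.
\end{lem}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. If $e\geq1$, the hypothesis gives $L_{\min}(\MW)>L_{\max}((F^{e*}\MV/\MW)\otimes\Omega^1_Z)$, so the second fundamental form of $\MW$ vanishes. Hence $\MW=F^*\MW'$ for some $\MW'\subset F^{(e-1)*}\MV$, which is saturated because $F$ is faithfully flat. Passing from $\MW$ to $\MW'$ divides the left hand side of the inequality by $p$, so the inductive hypothesis applies to $\MW'$.
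\end{proof}

\section{Smooth log Fano varieties of small dimension}\label{s-construction}

In this section we prove Theorem \ref{thm1}. We first construct klt boundaries on the projective bundle of a symmetric power over an arbitrary base, and then we specialise to the threefold $Z_p$.

\subsection{A boundary on the bundle of binary forms}\label{ss-boundary}
Let $Z$ be a smooth variety and let $\ME$ be a vector bundle of rank two on $Z$. We assume that there is an exact sequence of vector bundles
\begin{equation}\label{e-sequence}
0\to\MO_Z(R)\to F^*\ME\to\MO_Z(M)\to0
\end{equation}
whose second fundamental form
\[
\MO_Z(N)\to\Omega^1_Z,\qquad N:=R-M,
\]
vanishes at no point of $Z$. Since $R+M=p\det\ME$, we have
\begin{equation}\label{e-N}
N=2R-p\det\ME.
\end{equation}

Fix an integer $1\leq n<p$ and consider
\[
f\colon X:=\PP(\Sym^n\ME)\to Z,
\]
with tautological class $\xi$. Its canonical class is
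\begin{equation}\label{e-canonical}
K_X=-(n+1)\xi+\tfrac{n(n+1)}2\det\ME+K_Z.
\end{equation}
A local frame $e_0,e_1$ of $\ME$ gives a binary form $(T_0e_0+T_1e_1)^n$ in the variables $T_0,T_1$, whose coefficients are sections of $\MO_X(\xi)$.

We define two effective divisors on $X$. The first one, $G$, is the zero locus of the composition
\[
f^*\MO_Z(nR)\to f^*\Sym^n(F^*\ME)=F^*f^*\Sym^n\ME\to\MO_X(p\xi).
\]
The second one, $\Sigma$, is the zero locus of the discriminant of the binary form (so $\Sigma=0$ if $n=1$). The discriminant has degree $2n-2$ in the coefficients, and a change of frame multiplies it by the $n(n-1)$-th power of the determinant. Therefore
\begin{equation}\label{e-classes}
G\sim p\xi-nR,\qquad \Sigma\sim(2n-2)\xi-n(n-1)\det\ME.
\end{equation}

Let us write local equations near a closed point $x\in X$. Since $n<p$, the $n$-th powers span the fibre of $\Sym^n\ME$ at $f(x)$. Thus we can choose a frame $e_0,e_1$ on a neighbourhood $U$ of $f(x)$ such that the section $e_1^n$ of $\MO_X(\xi)$ does not vanish at $x$, and such that $\MO_U(R)$ is generated by
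\[
F^*e_0+s\,F^*e_1
\]
for some regular function $s$ on $U$. The second fundamental form is given by $ds$, so $ds$ vanishes at no point of $U$. We write
\[
\frac{(e_0+Te_1)^n}{e_1^n}=T^n+a_{n-1}T^{n-1}+\dots+a_0 .
\]
The binomial coefficients $\binom nj$ are non-zero elements of $\mathbb F_p$. Hence the functions $a_j$ identify the open set $\{e_1^n\neq0\}$ with $U\times\A^n$, and on it
\[
G=\{s^n+a_{n-1}^ps^{n-1}+\dots+a_0^p=0\}.
\]

Let $q\colon Y:=U\times\A^n\to U\times\A^n$ be the cover which orders the roots, given by $T^n+\sum_j a_jT^j=\prod_{i=1}^n(T-\tau_i)$. It is Galois of degree $n!$, which is prime to $p$, and its Jacobian is the Vandermonde determinant. Setting
\[
\Gamma_i:=\{s=\tau_i^p\},\qquad D_{ij}:=\{\tau_i=\tau_j\},
\]
we obtain
\begin{equation}\label{e-pullback}
q^*G=\sum_i\Gamma_i,\qquad q^*\Sigma=2\sum_{i<j}D_{ij},\qquad K_Y=q^*K_X+\sum_{i<j}D_{ij}.
\end{equation}

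The following proposition is the key step. The point is that a valuation which is large on all the $n$ divisors $\Gamma_i$ is forced to be positive on all the $\binom n2$ ramification divisors $D_{ij}$.

\begin{proposition}\label{p-boundary}
Let $\gamma$ be a rational number such that
\[
n\leq\gamma\leq\frac{n(n+1)}2\qquad\text{and}\qquad\gamma<p-1.
\]
Then there is an effective $\Q$-divisor $\Delta_\gamma$ on $X$ such that $(X,\Delta_\gamma)$ is klt and
\[
K_X+\Delta_\gamma\sim_\Q f^*\Bigl(K_Z-\frac\gamma pN\Bigr).
\]
\end{proposition}

\begin{proof}
Choose a rational number $\theta\in[0,1]$ with $\gamma=n+\theta\frac{n(n-1)}2$. We set
\[
c:=\frac{2\gamma}n=2+\theta(n-1),\qquad \Delta_\gamma:=\frac cp\,G+\frac{1-\theta}2\,\Sigma.
\]
By (\ref{e-canonical}) and (\ref{e-classes}), the coefficient of $\xi$ in $K_X+\Delta_\gamma$ is
\[
-(n+1)+c+(1-\theta)(n-1)=0,
\]
and the coefficient of $\det\ME$ is $\frac{n(n+1)}2-(1-\theta)\frac{n(n-1)}2=\gamma$. Using (\ref{e-N}) we deduce
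\[
K_X+\Delta_\gamma\sim_\Q f^*\Bigl(K_Z+\gamma\det\ME-\frac{2\gamma}pR\Bigr)\sim_\Q f^*\Bigl(K_Z-\frac\gamma pN\Bigr).
\]

It remains to show that the pair is klt, which we can check on the charts described above. By (\ref{e-pullback}), we have $q^*(K_X+\Delta_\gamma)=K_Y+\Delta'$, where
\[
\Delta'=\frac cp\sum_i\Gamma_i-\theta\sum_{i<j}D_{ij}.
\]
By Lemma \ref{l-discrep}(2), it is enough to prove that $A_{Y,\Delta'}(w)>0$ for every divisorial valuation $w$ with centre on $Y$. Set
\[
\lambda_i:=\frac1p\,w(s-\tau_i^p),
\]
and renumber the roots so that $\lambda_1\geq\dots\geq\lambda_n\geq0$. The identity $(\tau_i-\tau_j)^p=(s-\tau_j^p)-(s-\tau_i^p)$ gives
\begin{equation}\label{e-roots}
w(\tau_i-\tau_j)\geq\lambda_j\qquad\text{for } i<j.
\end{equation}
Since $d(s-\tau_1^p)=ds$, the functions $s-\tau_1^p,\ \tau_1-\tau_2,\dots,\tau_1-\tau_n$ have linearly independent differentials at every point of $Y$. Lemma \ref{l-discrep}(1) and (\ref{e-roots}) yield
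\[
A_Y(w)\geq p\lambda_1+\lambda_2+\dots+\lambda_n=(p-1)\lambda_1+\sum_{j=1}^n\lambda_j.
\]
Applying (\ref{e-roots}) once more, we get
\begin{align*}
A_{Y,\Delta'}(w)&=A_Y(w)+\theta\sum_{i<j}w(\tau_i-\tau_j)-c\sum_{j=1}^n\lambda_j\\
&\geq(p-1)\lambda_1+\sum_{j=1}^n\bigl(1+\theta(j-1)-c\bigr)\lambda_j\\
&=(p-1)\lambda_1-\sum_{j=1}^n\bigl(1+\theta(n-j)\bigr)\lambda_j\\
&\geq(p-1-\gamma)\lambda_1.
\end{align*}
This is positive if $\lambda_1>0$. If $\lambda_1=0$, then all the $\lambda_j$ vanish and the first line gives $A_{Y,\Delta'}(w)\geq A_Y(w)>0$.
\end{proof}

\subsection{Construction}\label{ss-construction}
On $\PP^2_y$ we consider the vector bundles $\MQ$ and $\MG$ of rank two defined by the exact sequences
\begin{gather}
0\to\MO(-1)\xrightarrow{(y_0,y_1,y_2)}\MO^{\oplus3}\to\MQ\to0,\label{e-Q}\\
0\to\MO(-p)\xrightarrow{(y_0^p,y_1^p,y_2^p)}\MO^{\oplus3}\to\MG\to0.\label{e-G}
\end{gather}
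As the characteristic is $p$, we have $\MG=F^*\MQ$. The threefold $Z_p$ of the introduction is the $\PP^1$-bundle
\[
\pi\colon Z_p=\PP(\MG)\to\PP^2_y.
\]
We denote by $\eta$ and $H$ the hyperplane classes of $\PP^2_x$ and $\PP^2_y$. Thus $\eta$ is the tautological class of $\PP(\MG)$, and $a\eta+bH$ is ample for all $a,b>0$.

Set $\ME:=\pi^*\MQ$. The tautological quotient $F^*\ME=\pi^*\MG\to\MO_{Z_p}(\eta)$ gives a sequence as in (\ref{e-sequence}), with $M=\eta$ and $R=pH-\eta$. In a frame of $\ME$ pulled back from $\PP^2_y$, the function $s$ of Subsection \ref{ss-boundary} is an affine coordinate on the fibres of $\pi$. Hence the second fundamental form vanishes nowhere. We have
\begin{equation}\label{e-Zp}
N=pH-2\eta=K_{Z_p/\PP^2_y},\qquad K_{Z_p}=N-3H=(p-3)H-2\eta.
\end{equation}

We define
\[
X_n:=\PP(\Sym^n\ME)=\PP(\MG)\times_{\PP^2_y}\PP(\Sym^n\MQ).
\]
It is a smooth projective rational variety of dimension $n+3$ and Picard number three.

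\begin{proposition}\label{p-fano}
If $n\leq p-2\leq\frac{n(n+1)}2$ and $n\geq1$, then $X_n$ is of Fano type.
\end{proposition}

\begin{proof}
We apply Proposition \ref{p-boundary} with $\gamma=p-2$. The pair $(X_n,\Delta_\gamma)$ is klt, and by (\ref{e-Zp})
\[
-(K_{X_n}+\Delta_\gamma)\sim_\Q f^*\Bigl(3H-\frac2pN\Bigr)=f^*\Bigl(H+\frac4p\eta\Bigr)
\]
is the pull-back of an ample divisor on $Z_p$. The divisor $\Delta_\gamma$ has degree $n+1$ on the fibres of $f$, so it is $f$-ample. For a rational number $0<\varepsilon\ll1$ we set $\Delta:=(1-\varepsilon)\Delta_\gamma$. Then $(X_n,\Delta)$ is klt and
\[
-(K_{X_n}+\Delta)\sim_\Q f^*\Bigl(H+\frac4p\eta\Bigr)+\varepsilon\Delta_\gamma
\]
is ample.
\end{proof}

\begin{remark}
For $p=7$ and $n=3$ we have $\Delta_\gamma=\frac{10}{21}G+\frac16\Sigma$. The boundary cannot be dispensed with. Indeed, on a line in $\PP^2_y$ the bundles $\MG$ and $\Sym^n\MQ$ have trivial quotients of rank one. These define a curve in $X_n$ on which $-K_{X_n}$ has degree $3-p-\frac{n(n+1)}2<0$.
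\end{remark}

\subsection{An ample divisor with non-zero cohomology}
We consider on $X_n$ the divisor
\[
L:=\xi+\eta+H.
\]
It is very ample, because $\MG$ and $\Sym^n\MQ$ are globally generated and so $X_n$ embeds in a product of three projective spaces with hyperplane classes $\xi$, $\eta$ and $H$.

For fixed $p$ and $n$, the sequences (\ref{e-Q}) and (\ref{e-G}) define vector bundles on $\PP^2_\Z$. Thus $(X_n,L)$ comes from a smooth projective scheme $\mathcal X_n$ over $\Z$ with a relatively very ample line bundle. The following computation holds on all of its fibres.

\begin{lem}\label{l-cohomology}
For every field $\kappa$, of any characteristic, we have
\[
h^1(\mathcal X_n\otimes\kappa,\MO(L))\geq\frac{(n+1)(p-2)(p-n-3)}2.
\]
\end{lem}

\begin{proof}
Set $\MS:=\Sym^n\MQ$. Pushing forward to $\PP^2_\kappa$, the group in question becomes $H^1(\MG\otimes\MS(1))$. From (\ref{e-Q}) we get a resolution
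\begin{equation}\label{e-resolution}
0\to\MO(-1)^{\oplus\binom{n+1}2}\to\MO^{\oplus\binom{n+2}2}\to\MS\to0,
\end{equation}
which shows that $H^1(\MS(1))=H^2(\MS(1))=0$. Tensoring (\ref{e-G}) with $\MS(1)$ we deduce
\[
H^1(\MG\otimes\MS(1))\simeq H^2(\MS(1-p)).
\]
By (\ref{e-resolution}), the last group is the cokernel of a map
\[
H^2(\MO(-p))^{\oplus\binom{n+1}2}\to H^2(\MO(1-p))^{\oplus\binom{n+2}2}.
\]
Its dimension is therefore at least
\[
\binom{n+2}2\binom{p-2}2-\binom{n+1}2\binom{p-1}2=\frac{(n+1)(p-2)(p-n-3)}2.\qedhere
\]
\end{proof}

\begin{thm}\label{t-failure}
Let $p\geq7$ and let $X:=X_{n_p}$. Then $X$ is a smooth variety of Fano type of dimension $n_p+3<\sqrt{2p}+\frac72$, and
\[
H^1(X,\MO_X(L))\neq0.
\]
In particular, the Kawamata-Viehweg vanishing theorem does not hold on $X$.
\end{thm}

\begin{proof}
Write $n=n_p$. Since $\frac{(p-4)(p-3)}2\geq p-2$ for $p\geq7$, we have $n\leq p-4$. Thus $X$ is of Fano type by Proposition \ref{p-fano}, and $H^1(X,\MO_X(L))\neq0$ by Lemma \ref{l-cohomology}. By the minimality of $n$ we have $n(n-1)\leq2(p-3)$, so $(n-\frac12)^2<2p$.
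\end{proof}

We deduce that being of Fano type is not an open condition in smooth projective families of mixed characteristic, even when the residue characteristic is much larger than the dimension.

\begin{cor}\label{c-lift}
Let $p\geq7$. The geometric fibre of $\mathcal X_{n_p}$ over $p$ is of Fano type and it is not globally $F$-split. The complex fibre of $\mathcal X_{n_p}$ is not of Fano type.
\end{cor}

\begin{proof}
Ample line bundles have no higher cohomology on a globally $F$-split projective variety (see \cite[Theorem 1.2.8]{BK05}), so the first assertion follows from Theorem \ref{t-failure}. By Lemma \ref{l-cohomology} we also have $H^1(\mathcal X_{n_p}\otimes\mathbb C,\MO(L))\neq0$. The second assertion then follows from the Kawamata-Viehweg vanishing theorem in characteristic zero.
\end{proof}

\section{A canonical bundle formula for projective bundles}\label{s-cbf}

We now prove Theorems \ref{thm2} and \ref{thm3}. The idea is to test the singularities of a boundary on the generic fibre against the Harder-Narasimhan filtration of $F^{e*}\MV$. This filtration is only defined over an inseparable extension of the function field of the base, where the pair need not be log canonical. We therefore keep only the steps at which the slope drops enough for Lemma \ref{l-descent} to apply. The error term is the cost of forgetting the other steps.

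\begin{thm}\label{t-cbf}
Let $Z$ be a smooth projective variety of dimension $d\geq1$ and let $\Theta$ be an ample $\Q$-divisor on $Z$. Let $\MV$ be a vector bundle of rank $r+1$ and let $f\colon X=\PP(\MV)\to Z$. Let $\Delta$ be an effective $\Q$-divisor on $X$ and let $D$ be a $\Q$-divisor on $Z$ such that
\begin{enumerate}
\item $(X,\Delta)$ is log canonical over the generic point of $Z$;
\item $f^*D-(K_X+\Delta)$ is semiample.
\end{enumerate}
Then, with $\Lambda:=\max\{0,L_{\max}(\Omega^1_Z)\}$, we have
\[
(D-K_Z)\cdot\Theta^{d-1}\geq-\frac{r(r+1)}{2p}\,\Lambda.
\]
\end{thm}

\begin{proof}
\emph{Step 1: a weighted filtration of $\MV$.}
By Theorem \ref{t-langer}, we can choose $e$ such that the quotients $\MG_1,\dots,\MG_l$ of the Harder-Narasimhan filtration of $F^{e*}\MV$ are strongly semistable. Let
\[
\mu_0\geq\mu_1\geq\dots\geq\mu_r
\]
be the rational numbers $\mu(\MG_j)/p^e$, each repeated $\rk\MG_j$ times. Then
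\begin{equation}\label{e-degree}
\sum_{i=0}^r\mu_i=\det\MV\cdot\Theta^{d-1}.
\end{equation}
We divide $\{0,\dots,r\}$ into intervals by cutting between $i$ and $i+1$ exactly when $\mu_i-\mu_{i+1}>\Lambda/p$. At such a cut, the filtration has a term $\MW$ of rank $i+1$, and
\[
L_{\min}(\MW)-L_{\max}(F^{e*}\MV/\MW)=p^e(\mu_i-\mu_{i+1})>p^{e-1}\Lambda.
\]
By Lemma \ref{l-descent}, $\MW$ descends to $\MV$. We obtain in this way a filtration $\MV_\bullet$ of $\MV$ by saturated subsheaves, with one graded piece for each interval.

Set $b_i:=\mu_{i_0}$, where $i_0$ is the first element of the interval containing $i$. The sequence $b_i$ is non-increasing and constant on each interval, and $0\leq b_i-\mu_i\leq i\Lambda/p$. Hence
\begin{equation}\label{e-error}
\sum_{i=0}^r(b_i-\mu_i)\leq\frac{r(r+1)}{2p}\,\Lambda.
\end{equation}

Let $U\subset Z$ be the open set where all the $\MG_j$ and all the graded pieces of $\MV_\bullet$ are locally free. Its complement has codimension at least two. We say that a local frame $u_0,\dots,u_r$ of $\MV|_U$ is \emph{adapted} if each term of $\MV_\bullet$ is spanned by an initial segment of it. The \emph{weight} of a monomial $u_0^{\nu_0}\cdots u_r^{\nu_r}$ in an adapted frame is $\sum_i\nu_ib_i$. For any $t$, the span of the monomials of a given degree and of weight greater than $t$ does not depend on the adapted frame.

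\medskip
\emph{Step 2: a monomial of small weight.}
Fix an adapted frame at the generic point of $Z$. If $b_0>b_r$, let $w$ be the monomial valuation on the generic fibre $\PP^r_{k(Z)}$ with
\[
w(u_i/u_r)=b_i-b_r\qquad(0\leq i<r).
\]
It is a positive multiple of a divisorial valuation, and $A_X(w)=\sum_i(b_i-b_r)$.

Choose $m>0$ such that $m\Delta$ and $mD$ are integral and $|m(f^*D-K_X-\Delta)|$ is base point free. Let $C$ be a member of this linear system, which we choose not to contain the centre of $w$ when $b_0>b_r$. If $\xi$ is the tautological class, then
\[
m\Delta+C\sim m(r+1)\xi-f^*B,\qquad B:=m(\det\MV+K_Z-D).
\]
The equation of $m\Delta+C$ is thus a non-zero map
\[
\sigma\colon\MO_Z(B)\to\MS:=\Sym^{m(r+1)}\MV.
\]

We claim that, at the generic point of $Z$, the form $\sigma$ contains a monomial of weight at most $t:=m\sum_ib_i$. If $b_0=b_r$, every monomial has weight $t$. Otherwise, by hypothesis (1),
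\[
w(m\Delta+C)=m\,w(\Delta)\leq m\,A_X(w)=m\sum_i(b_i-b_r).
\]
So $\sigma$ contains a monomial with $\sum_i\nu_i(b_i-b_r)\leq m\sum_i(b_i-b_r)$. Since $\sum_i\nu_i=m(r+1)$, its weight is at most $t$.

\medskip
\emph{Step 3: comparison of slopes.}
Let $\MS^{>t}\subset\MS|_U$ be the subbundle spanned by the monomials of weight greater than $t$. By Step 2, $\sigma$ induces on $U$ a non-zero map
\[
\MO_U(p^eB)\to F^{e*}(\MS|_U/\MS^{>t}).
\]
The Harder-Narasimhan filtration of $F^{e*}\MV$ refines $F^{e*}\MV_\bullet$. Therefore the target has a filtration whose graded pieces are of the form $\bigotimes_j\Sym^{m_j}\MG_j$. These are strongly semistable. The slope of each of them is $p^e\sum_i\nu_i\mu_i$ for some exponents $\nu_i\geq0$ with $\sum_i\nu_ib_i\leq t$, and so it is at most $p^et$ because $\mu_i\leq b_i$. It follows that $B\cdot\Theta^{d-1}\leq t$. By (\ref{e-degree}), this reads
\[
\sum_i\mu_i-(D-K_Z)\cdot\Theta^{d-1}\leq\sum_ib_i,
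\]
and we conclude by (\ref{e-error}).
\end{proof}

\begin{remark}
If $L_{\max}(\Omega^1_Z)\leq0$ there is no error term, for any $p$ and $r$. If $Z$ is a curve of genus $g\geq1$, the theorem says that
\[
\deg D\geq\Bigl(1-\frac{r(r+1)}{2p}\Bigr)(2g-2).
\]
\end{remark}

We return to the threefold $Z_p$, with the notation of Subsection \ref{ss-construction}. Since $Z_p$ has class $\eta+pH$ in $\PP^2_x\times\PP^2_y$, on $Z_p$ we have $\eta^3=0$ and $H\cdot\eta^2=p$. By (\ref{e-Zp}),
\begin{equation}\label{e-numbers}
N\cdot\eta^2=p^2,\qquad K_{Z_p}\cdot\eta^2=p(p-3).
\end{equation}
In particular, as $\eta$ is nef, $-K_{Z_p}$ is not pseudo-effective for $p\geq5$.

\begin{lem}\label{l-Lmax}
Let $\Theta_\delta:=\eta+\delta H$, where $\delta>0$ is a sufficiently small rational number. With respect to $\Theta_\delta$ we have
\[
L_{\max}(\Omega^1_{Z_p})=N\cdot\Theta_\delta^2>0.
\]
\end{lem}

\begin{proof}
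Positivity follows from (\ref{e-numbers}). The second fundamental form embeds $\MO(N)$ in $\Omega^1_{Z_p}$, which gives one inequality. For the other one we use the exact sequence
\[
0\to\pi^*\Omega^1_{\PP^2}\to\Omega^1_{Z_p}\to\MO(N)\to0.
\]
By the Euler sequence $\pi^*\Omega^1_{\PP^2}\subset\MO(-H)^{\oplus3}$, so $L_{\max}(\pi^*\Omega^1_{\PP^2})\leq0$. Hence $L_{\max}(\Omega^1_{Z_p})\leq N\cdot\Theta_\delta^2$.
\end{proof}

\begin{cor}\label{c-sharp}
Suppose that $1\leq\gamma:=\frac{r(r+1)}2<p-1$. Then the klt pair $(X_r,\Delta_\gamma)$ over $(Z_p,\Theta_\delta)$ gives equality in Theorem \ref{t-cbf}, with $\Lambda>0$.
\end{cor}

\begin{proof}
By Proposition \ref{p-boundary} we have $K_{X_r}+\Delta_\gamma\sim_\Q f^*D$, where $D-K_{Z_p}=-\frac\gamma pN$. We conclude by Lemma \ref{l-Lmax}.
\end{proof}

\begin{cor}\label{c-minimal}
Let $p\geq5$ and let $\MV$ be a vector bundle of rank $r+1$ on $Z_p$. If $\PP(\MV)$ is of Fano type, then $r\geq n_p$. The bound is attained by $\MV=\Sym^{n_p}\ME$.
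\end{cor}

\begin{proof}
Let $X=\PP(\MV)$ and let $(X,\Delta)$ be a klt pair with $-(K_X+\Delta)$ ample. Fix a rational number $\varepsilon>0$ such that $-\varepsilon f^*H-(K_X+\Delta)$ is still ample. Theorem \ref{t-cbf} with $D=-\varepsilon H$ and Lemma \ref{l-Lmax} give
\[
(K_{Z_p}+\varepsilon H)\cdot\Theta_\delta^2\leq\frac{r(r+1)}{2p}\,N\cdot\Theta_\delta^2
\]
for all small $\delta>0$. Letting $\delta$ tend to zero and using (\ref{e-numbers}), we obtain
\[
p-3+\varepsilon\leq\frac{r(r+1)}2.
\]
The right hand side is an integer, so it is at least $p-2$, and hence $r\geq n_p$. Since $n_p\leq p-2$, the last assertion follows from Proposition \ref{p-fano}.
\end{proof}

\end{document}
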